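# The logarithmic cost of coherence in informational work storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the work that thermal operations can deposit in an informational work storage system. The input may have coherence between energy levels, and the operations may conserve additional, noncommuting charges. We obtain an exact single-shot criterion common to deterministic, bounded and guaranteed work extraction. We then evaluate the optimal work from $n$ copies up to a bounded remainder. For every finite-dimensional state with nonzero relative entropy variance, the known terms of order $n$ and $\sqrt n$ are followed by $\frac{1-\kappa}{2}kT\log n$. Here $\kappa$ is the dimension of the orbit of the state under the symmetries left unbroken by the bath. When only energy is conserved, $\kappa$ counts the rationally independent Bohr frequencies of the state, and thermal operations fall short of Gibbs-preserving operations by $\frac{\kappa}{2}kT\log n+O(1)$.

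## I. INTRODUCTION

Work can be stored by purifying a register of degenerate qubits [1,2]. Wang [3] argued that such a register, called a *bittery*, separates work from heat more reliably than a quantum weight does. For states diagonal in energy, Ref. [3] obtained the same maximum work in three single-shot extraction schemes, namely the smooth min-free energy difference of Refs. [4,5].

Coherence changes the problem. An energy-conserving process yields the same work from a state as from its dephased version, a fact known as work locking [6]. The single-shot work is then a hypothesis testing relative entropy of the dephased state [7,8]. Locking affects error exponents [8]. At fixed failure probability, however, it affects neither the extensive term [9] nor the $\sqrt n$ term [10,11] of the work from $n$ copies. The locked work lies in the remainder of these expansions.

For unrestricted hypothesis testing, the next term has recently been determined. Cheng and Liu [12] and Grootveld and Wilde [13] showed that it is $\frac12\log n$, as in the classical case [14]. This settles the question for Gibbs-preserving operations. It does not do so for thermal operations, because the measurement of Ref. [13] need not conserve energy.

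In this article we determine the logarithmic term for thermal operations. Let $\rho$ be the system state and $\tau$ its thermal state at inverse temperature $\beta=1/kT$, and put

$$D=\operatorname{tr}\rho(\log\rho-\log\tau),\qquad V=\operatorname{tr}\rho(\log\rho-\log\tau-D)^2 .$$

We prove that if $V>0$, the maximum work extractable with failure probability $\varepsilon\in(0,1)$, in each of the three schemes, is

$$\boxed{\;\beta W_\varepsilon(\rho^{\otimes n})=nD+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\frac{1-\kappa}{2}\log n+O(1).\;}\tag{1}$$

Here $\Phi$ is the standard normal distribution function, and $\kappa$ is the dimension of a symmetry orbit of $\rho$, defined below. No assumption is made on the rank or degeneracies of $\rho$, and the conserved charges need not commute [15].

A loss of this size is suggested by the logarithmic growth of the relative entropy of asymmetry [16] and by the cost of unknown parameters in universal coding [17]. Those results concern averages, and the theory of testing under group symmetry in Ref. [18] concerns exponents. To our knowledge, Eq. (1) is new for general coherent states even when only energy is conserved.

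## II. RESULTS

### A. The framework

All systems are finite dimensional, $0<\beta<\infty$, and logarithms are natural. Each system has a Hamiltonian $H$ and carries a unitary representation, commuting with $H$, of a fixed compact connected Lie group $\mathcal G$. The generators $Q$ of this representation are the charges. The thermal state at chemical potentials $\mu$ is $\tau\propto e^{-\beta(H-\mu\cdot Q)}$.

A thermal operation adjoins any bath in its thermal state and applies a unitary that commutes with the total energy and all total charges. No external reference frame is supplied. Ordinary thermal operations correspond to trivial $\mathcal G$.

Let $\mathcal G_\mu$ be the subgroup that fixes the Lie algebra element $\mu\cdot Q$. For a system of dimension $d$, let $K\subset U(d)$ be the closed group generated by phases, time translations and $\mathcal G_\mu$. Then

$$[g,\tau]=0\quad(g\in K),\qquad \tau^{it}\in K\quad(t\in\mathbb R).\tag{2}$$

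We define the orbit, its dimension and the twirled state by

$$\mathcal O=\{g\rho g^\dagger:g\in K\},\qquad \kappa=\dim\mathcal O,\qquad \bar\rho_n=\int_{\mathcal O}\sigma^{\otimes n}\,d\sigma .$$

Orbits always carry their invariant probability measure. A *test* is an operator $0\le T\le1$, and

$$D_H^\varepsilon(\rho\|\tau)=-\log\min\{\operatorname{tr}T\tau:\ 0\le T\le 1,\ \operatorname{tr}T\rho\ge1-\varepsilon\}.$$

The bittery $A$ consists of $N$ qubits without energy or charge, with $N$ as large as needed. Let $\Pi_w$ project its first $w$ qubits onto $|0\cdots0\rangle$, and put $\xi_w=2^{w-N}\Pi_w$. The initial state is $\xi_0$. As in Ref. [3], the target state is

$$\varepsilon\,\xi_0+(1-\varepsilon)\sum_{l\ge w}P_A(l)\,\xi_l .\tag{3}$$

The distribution $P_A$ is concentrated at $w$ for deterministic work, confined to a window of prescribed width starting at $w$ for bounded work, and arbitrary for guaranteed work.

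We credit a scheme with the work $\beta^{-1}w\log2$ that it ensures on success. We call $w$ attainable if the reduced state of the bittery can be brought arbitrarily close to a state (3) of that scheme. The largest attainable work is $W_\varepsilon$.

### B. Single-shot work extraction

We first show that, in each scheme,

$$w\ \text{is attainable}\iff w\log2\le D_H^{\varepsilon_w}(\bar\rho_1\|\tau),\qquad \varepsilon_w=\varepsilon(1-2^{-w}).\tag{4}$$

Analogous criteria are known for energy conservation [4,7,8] and for commuting charges [19]. The additional point is that the bath can serve as a reference frame for the symmetries it breaks, so only $K$ locks work.

*Necessity.* Given an allowed unitary $U$, define the test

$$T=\operatorname{tr}_{BA}\big[(1\otimes\tau_B\otimes\xi_0)\,U^\dagger\Pi_wU\big].$$

Both $U^\dagger\Pi_wU$ and $\tau_B\otimes\xi_0$ are invariant under time translations and $\mathcal G_\mu$. Hence $T$ is $K$-invariant and $\operatorname{tr}T\rho=\operatorname{tr}T\bar\rho_1$. Since $U$ preserves the global thermal state, $\operatorname{tr}T\tau=2^{-w}$. Every state (3) assigns probability $1-\varepsilon_w$ to $\Pi_w$. The inequality in Eq. (4) follows by compactness of the set of tests.

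*Sufficiency.* Twirl an optimal test over $K$. By mixing it first with $1$ and then with $2^{-w}1$, we obtain a $K$-invariant test with

$$\operatorname{tr}T\tau=2^{-w},\qquad\operatorname{tr}T\rho=1-\varepsilon_w .$$

We make this test fully invariant by the standard relational construction [20]. Let $F$ be a system with zero Hamiltonian and a faithful representation of $\mathcal G$. Its thermal state $\tau_F$ has stabilizer $\mathcal G_\mu$. Therefore $T_\gamma=gTg^\dagger$ is a well-defined continuous function of $\gamma=g\tau_Fg^\dagger$.

On many copies of $F$, perform tomography and round the estimate to the orbit of $\tau_F$. Precede this by a Haar-random rotation, which is undone on the outcome. The resulting measurement $M(d\gamma)$ is covariant and consistent. Thus

$$T'=\int T_\gamma\otimes M(d\gamma)$$

commutes with the total energy and charges. When the copies of $F$ are thermal, the test it induces on the system tends to $T$ as their number grows.

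Next adjoin a maximally mixed $J$-level system without energy or charge, and set $P=\sum_{j=1}^J\mathbf 1\{T'\ge j/J\}\otimes|j\rangle\langle j|$. This changes the induced test by at most $1/J$. For any $\eta>0$ we thus have an enlarged system $S'$ and an invariant projector $P$ whose induced test is within $\eta$ of $T$.

Adjoin $b-1$ thermal copies of $S'$, and let $P_i$ be $P$ on the $i$th copy. Under $\mathbb R\times\mathcal G$, decompose

$$S'^{\otimes b}\otimes A=\bigoplus_\nu \mathcal U_\nu\otimes\mathcal V_\nu$$

into irreducible representations and multiplicity spaces. The global thermal state acts only on the $\mathcal U_\nu$. The projectors $P_1$ and $\Pi_w$ act only on the $\mathcal V_\nu$, where their normalized ranks are some $x_\nu$ and $2^{-w}$.

In the thermal state, $x_\nu$ is the conditional expectation of $P_1$ given $\nu$. By permutation symmetry it is also that of $b^{-1}\sum_iP_i$. The $P_i$ are independent, so

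$$\mathbb E|x_\nu-2^{-w}|\le\eta+b^{-1/2}.$$

Choose $U=\bigoplus_\nu1\otimes U_\nu$ so that the ranges of $U^\dagger\Pi_wU$ and $P_1$ are nested in each block. This unitary is allowed, and $|U^\dagger\Pi_wU-P_1|$ has thermal expectation at most $\eta+b^{-1/2}$. Because $\rho\le\|\tau^{-1}\|\tau$, its expectation in the actual input is at most $\|\tau^{-1}\|(\eta+b^{-1/2})$. The final probability of $\Pi_w$ is therefore arbitrarily close to $1-\varepsilon_w$.

Finally, randomize the bittery completely within the range of $\Pi_w$ and within its complement, removing coherence between the two. This is a finite uniform mixture of unitaries, which a maximally mixed ancilla can control. The output approaches $\varepsilon\xi_0+(1-\varepsilon)\xi_w$, which belongs to all three schemes. This proves Eq. (4).

For diagonal states, the formula of Ref. [3] is $\beta^{-1}D_H^\varepsilon(\rho\|\tau)$. Equation (4) shows that this upper bound is not always attained. For example, at $\rho=\tau$ it equals $-\beta^{-1}\log(1-\varepsilon)$, whereas Eq. (4) gives $W_\varepsilon=0$ for every $\varepsilon<1$.

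### C. Estimates for the twirled state

For $n$ copies, Eq. (4) involves $\bar\rho_n$, which is not a product state. Comparing it with $\rho^{\otimes n}$ through the pinching inequality loses a power of $n$, and with it the logarithmic term. We use four sharper estimates instead.

From now on $V>0$. The constants $c,C>0$ depend only on $\rho,\tau,K$ and may change from line to line. The norm $\|\cdot\|$ is the operator norm.

Let $p_1\ge\dots\ge p_d$ be the eigenvalues of $\rho$, of which $r$ are nonzero. The set $\mathcal M$ of states with this spectrum is a compact manifold of dimension $m=2\,\#\{i<j:p_i>p_j\}$. Balls of radius $s\le 1$ have measure of order $s^\kappa$ in $\mathcal O$ and $s^m$ in $\mathcal M$. In particular, $\mathcal O$ is covered by $Cs^{-\kappa}$ such balls. Hence

$$\int_{\mathcal O}e^{-cn\|\sigma-\rho\|^2}d\sigma\le Cn^{-\kappa/2},\qquad\int_{\mathcal M}e^{-cn\|\sigma-\rho\|^2}d\sigma\le Cn^{-m/2},\tag{5}$$

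$$\operatorname{vol}\{\sigma\in\mathcal M:\operatorname{dist}(\sigma,\mathcal O)\le s\}\le Cs^{m-\kappa}\qquad(s>0).\tag{6}$$

Schur–Weyl duality [21] gives $X^{\otimes n}=\bigoplus_\lambda\pi_\lambda(X)\otimes1_{f_\lambda}$, where $\operatorname{tr}\pi_\lambda(X)$ is the Schur polynomial $s_\lambda$ of the eigenvalues of $X$. We work on the blocks whose partition $\lambda$ has at most $r$ rows. They support $\sigma^{\otimes n}$ for every $\sigma\in\mathcal M$, and our operators are extended by zero elsewhere.

Let $\Lambda$ act on block $\lambda$ as the scalar $p^\lambda=\prod_{i\le r}p_i^{\lambda_i}$, and define

$$G=-\log\tau,\qquad Y=\log\Lambda-\log\tau^{\otimes n}.$$

On these blocks $\tau^{\otimes n}=\Lambda e^{-Y}$. The observable $Y$ is $K$-invariant. By Eq. (2), it commutes with every $K$-invariant operator that is block diagonal in $\lambda$, including $\bar\rho_n$. The joint measurement of $\lambda$ and $\tau^{\otimes n}$ goes back to Hayashi [22], and a threshold on $Y$ is the first stage of the test in Ref. [13].

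Call $\lambda$ *typical* if $\lambda_k-\lambda_{k+1}\ge n(p_k-p_{k+1})/2$ for all $k<d$, and let $\Theta$ project onto the typical blocks. The spectrum estimation theorem [23] states that $\lambda/n$ concentrates exponentially around $p$, so

$$\sum_{\lambda\ \text{atypical}}f_\lambda s_\lambda(p)\le Ce^{-cn}.\tag{7}$$

**(i) Twirling lowers the largest eigenvalue of each typical block.** For $\sigma,\sigma'\in\mathcal M$ we claim that

$$p^{-\lambda}\big\|\pi_\lambda(\sigma^{1/2}\sigma'^{1/2})\big\|\le\begin{cases}1&\text{for all }\lambda,\\ e^{-cn\|\sigma-\sigma'\|^2}&\text{for typical }\lambda.\end{cases}\tag{8}$$

The singular value decomposition gives $\|\pi_\lambda(X)\|=\prod_{k\le r}\|\wedge^kX\|^{\lambda_k-\lambda_{k+1}}$, with $\lambda_{r+1}=0$. The left side of Eq. (8) is therefore

$$\prod_{k\le r}\big\|Z_k^{1/2}Z_k'^{1/2}\big\|^{\lambda_k-\lambda_{k+1}},\qquad Z_k=\frac{\wedge^k\sigma}{p_1\cdots p_k}\le1,$$

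where primes refer to $\sigma'$. This proves the first case.

Suppose $\theta=p_{k+1}/p_k<1$. Let $E_k$ project onto the top $k$ eigenvectors of $\sigma$, and let $v$ be their wedge product. Then $Z_k\le\theta+(1-\theta)|v\rangle\langle v|$. The matrix arithmetic–geometric mean inequality [24] gives

$$\big\|Z_k^{1/2}Z_k'^{1/2}\big\|\le\tfrac12\|Z_k+Z_k'\|\le1-\tfrac{1-\theta}{2}\big(1-|\langle v|v'\rangle|\big)\le1-\tfrac{1-\theta}{4}\|E_k-E_k'\|^2 .$$

The last step holds because $|\langle v|v'\rangle|$ is the product of the cosines of the principal angles, whose largest sine is $\|E_k-E_k'\|$.

Since $\sigma-\sigma'=\sum_{k<d}(p_k-p_{k+1})(E_k-E_k')$, some such $k$ has $\|E_k-E_k'\|\ge\|\sigma-\sigma'\|$ whenever $\sigma\ne\sigma'$. For typical $\lambda$ its exponent is at least $cn$, which proves Eq. (8).

Now write $\int_{\mathcal O}\pi_\lambda(\sigma)d\sigma=L^\dagger L$, where $(Lv)(\sigma)=\pi_\lambda(\sigma^{1/2})v$. The operator $LL^\dagger$ has integral kernel $\pi_\lambda(\sigma^{1/2}\sigma'^{1/2})$. By the Schur test, its norm is at most the supremum over $\sigma$ of the integral of the kernel norm over $\sigma'$. Equations (5) and (8) give

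$$\bar\rho_n\Theta\le Cn^{-\kappa/2}\Lambda\Theta.\tag{9}$$

**(ii) A generating function.** Let $\alpha\in\{1,2\}$, $t\in\mathbb R$ and $z_i=p_i^{1-\alpha+it}$ for $i\le r$. We claim that there is an $\eta>0$ with the following property. If $X$ has rank $r$ and nonzero eigenvalues $x_1,\dots,x_r$ with $|x_i-p_i^\alpha|\le\eta$, then, uniformly in $X$ and $t$,

$$\operatorname{tr}\big[\Lambda^{1-\alpha+it}X^{\otimes n}\big]=\mathcal A\,h^n+O(e^{-cn}),\tag{10}$$

where

$$h=\sum_{i\le r}z_ix_i,\qquad\mathcal A=\prod_{\substack{i<j\le r\\p_i>p_j}}\frac{x_i-x_jz_j/z_i}{x_i-x_j}.$$

The prefactor $\mathcal A$ is bounded, and $\mathcal A=1+O(|t|)$ when $\alpha=1$.

The left side of Eq. (10) is $F(x)=\sum_\lambda f_\lambda z^\lambda s_\lambda(x)$. Put $\delta=(r-1,\dots,0)$, $n'=n+|\delta|$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. With $\ell=\lambda+\delta$, the Frobenius and Weyl formulas [21] read $f_\lambda=n!\,\Delta(\ell)/\ell!$ and $s_\lambda(x)=\det(x_i^{\ell_j})/\Delta(x)$. Expanding the determinant gives

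$$\Delta(x)F(x)=z^{-\delta}\sum_{\ell\in\mathbb N_0^r,\ |\ell|=n'}\frac{n!\,\Delta(\ell)}{\ell!}\,x^\ell z^{\ell^\downarrow},\tag{11}$$

where $\ell^\downarrow$ is the decreasing rearrangement of $\ell$.

When all $z_i$ are set to one, $F(x)=(\sum_ix_i)^n$. Replacing $z^{\ell^\downarrow}$ by $z^\ell$ in Eq. (11) therefore produces

$$z^{-\delta}\Delta(z_1x_1,\dots,z_rx_r)\,h^n=\Delta(x)\,\mathcal A\,h^n.$$

The replacement affects only those $\ell$ with $\ell_i<\ell_j$ for some $p_i>p_j$. Call these misordered. Since $|z_i|$ is nondecreasing in $i$, we have $|z^{\ell^\downarrow}|\le|z^\ell|$. Also $n!\,|\Delta(\ell)|\le C\,n'!$. The total change is thus at most

$$C\Big(\sum_i|z_ix_i|\Big)^{n'}\Pr(\ell\text{ is misordered}),\tag{12}$$

where $\ell$ is multinomial with probabilities proportional to $|z_ix_i|$.

On the polydisc $|x_j-p_j^\alpha|\le j\eta$, $j=1,\dots,r$, we have $|z_jx_j|=p_j+O(\eta)$. Hoeffding's inequality bounds the probability in Eq. (12) by $Ce^{-c_0n}$, with $c_0$ independent of small $\eta$. Fixing $\eta$ small enough makes the whole expression $O(e^{-cn})$.

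It remains to divide by $\Delta(x)$, which may vanish. The function $F-\mathcal Ah^n$ is holomorphic on the polydisc. On the torus $|x_j-p_j^\alpha|=j\eta$, all differences $|x_i-x_j|$ are at least $\eta$, so the function is $O(e^{-cn})$ there. The maximum principle extends this bound to the polydisc and proves Eq. (10).

**(iii) A Berry–Esseen bound for $Y$.** Write $\rho=\sum_aq_aP_a$, with distinct $q_a>0$ and spectral projectors $P_a$, and put $g_{ab}=\operatorname{tr}(P_aGP_bG)\ge0$.

Take $X=\rho^\alpha e^{sG}$ with $s=it$ small. By second-order perturbation theory [25], the eigenvalues of $X$ near $q_a^\alpha$ sum to

$$q_a^\alpha\operatorname{tr}(P_ae^{sG})+s^2\sum_{b\ne a}\frac{q_a^\alpha q_b^\alpha\,g_{ab}}{q_a^\alpha-q_b^\alpha}+O(|s|^3).$$

To obtain $h$, multiply by $q_a^{1-\alpha+s}$ and sum over $a$. The first terms give

$$\operatorname{tr}\rho^{1+s}e^{sG}=1+sD+\tfrac12s^2(V+D^2)+O(|s|^3).$$

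The second terms cancel in pairs when $\alpha=1$. When $\alpha=2$ they sum to $-s^2\sum_{a<b}q_aq_bg_{ab}/(q_a+q_b)$. Hence

$$\log h=itD-\tfrac12V_\alpha t^2+O(|t|^3),\qquad V_1=V,\qquad V_2=V-\sum_{a<b}\frac{2q_aq_b}{q_a+q_b}g_{ab}.\tag{13}$$

The off-diagonal blocks in the definition of $V$ give $V\ge\sum_{a<b}(q_a+q_b)g_{ab}$. Since $4q_aq_b\le(q_a+q_b)^2$, it follows that $V_2\ge V/2$.

The case $\alpha=1$ holds for every $\sigma\in\mathcal M$ in place of $\rho$, with the corresponding $D_\sigma$ and $V_\sigma$. The remainder is uniform because the spectral gaps do not depend on $\sigma$. The function $V_\sigma$ is continuous and $K$-invariant, so $V_\sigma\ge V/2$ within some distance $s_0>0$ of $\mathcal O$.

For these $\sigma$ we use the quasi-power argument [26]. The characteristic function of $Y$ in $\sigma^{\otimes n}$ is $\varphi(t)=\operatorname{tr}[\Lambda^{it}(\sigma e^{itG})^{\otimes n}]$. For a small fixed $t_0\le1$ and $|t|\le t_0$, Eqs. (10) and (13) give

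$$\big|\varphi(t)-e^{itnD_\sigma-nV_\sigma t^2/2}\big|\le C(|t|+n|t|^3)e^{-cnt^2}+Ce^{-cn}.$$

The left side is also at most $Cn|t|$, because $\|Y\|\le Cn$. We use this second bound for $|t|\le n^{-2}$. The integral of the left side against $dt/|t|$ over $[-t_0,t_0]$ is then $O(n^{-1/2})$.

Esseen's smoothing inequality [27] bounds the distance between the distribution functions by a constant times the sum of this integral and $1/(t_0\sqrt{nV_\sigma})$. Therefore

$$\sup_y\left|\Pr\nolimits_\sigma(Y\le y)-\Phi\!\left(\frac{y-nD_\sigma}{\sqrt{nV_\sigma}}\right)\right|\le\frac C{\sqrt n}\qquad\text{if }\operatorname{dist}(\sigma,\mathcal O)\le s_0.\tag{14}$$

In particular, for these $\sigma$, every unit interval has probability at most $C/\sqrt n$.

**(iv) Joint decay in $t$ and in the orientation of the state.** Define

$$\chi(t,\sigma)=\operatorname{tr}\big[\rho^{\otimes n}e^{itY}\Lambda^{-1}\sigma^{\otimes n}\big]=\operatorname{tr}\big[\Lambda^{-1+it}(\sigma\rho e^{itG})^{\otimes n}\big],$$

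and write $u=\|\sigma-\rho\|\le1$. We claim that, after decreasing $t_0$ if necessary,

$$|\chi(t,\sigma)|\le Ce^{-cn(t^2+u^2)}\qquad(|t|\le t_0,\ \sigma\in\mathcal M).\tag{15}$$

First, Hölder's inequality gives $|\operatorname{tr}\pi_\lambda(\sigma\rho e^{itG})|\le s_\lambda(p)\,\|\pi_\lambda(\sigma^{1/2}\rho^{1/2})\|$. Summing over $\lambda$ with Eqs. (7) and (8) yields

$$|\chi|\le Ce^{-cnu^2}.\tag{16}$$

Second, Eq. (10) with $\alpha=2$ applies near $(t,\sigma)=(0,\rho)$. There $h$ is smooth, since it is a weighted sum of traces over separated spectral clusters, and $h(0,\rho)=1$. Its derivative in $t$ is $iD$. Its derivative along a tangent vector $\dot\sigma$ of $\mathcal M$ is

$$\sum_aq_a^{-1}\operatorname{tr}(P_a\dot\sigma\rho)=0,$$

because $P_a\dot\sigma P_a=0$. Thus $\log|h|$ has zero gradient at $(0,\rho)$. Taylor's theorem and Eq. (13) give, for small $t$ and $u$,

$$\log|h|\le-\tfrac12V_2t^2+C(|t|u+u^2+|t|^3)\le-\tfrac18Vt^2+Cu^2 .$$

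Consequently

$$|\chi|\le Ce^{-cnt^2+Cnu^2}.\tag{17}$$

When $u$ is bounded away from zero, Eq. (17) follows from Eq. (16) by enlarging $C$. A geometric mean of Eqs. (16) and (17), with sufficiently small weight on the latter, proves Eq. (15).

### D. Application to work extraction from many copies

Put $y_n=nD+\sqrt{nV}\,\Phi^{-1}(\varepsilon)$. We now prove that

$$D_H^\varepsilon(\bar\rho_n\|\tau^{\otimes n})=y_n+\frac{1-\kappa}2\log n+O(1),\tag{18}$$

uniformly for $\varepsilon$ in any compact subinterval of $(0,1)$. Constants may now depend on that subinterval, and $n$ is large.

*Upper bound.* By Eq. (14), there is a constant $C_1$ such that $y=y_n+C_1$ satisfies $\Pr_\rho(Y\le y)\ge\varepsilon+2/\sqrt n$. The distribution of $Y$ is the same in $\bar\rho_n$ as in $\rho^{\otimes n}$. The operators $\bar\rho_n$, $\Lambda$, $\Theta$ and $Y$ commute, so Eq. (9) gives

$$\tau^{\otimes n}\ge e^{-y}\Lambda\Theta\,\mathbf 1\{Y\le y\}\ge c\,n^{\kappa/2}e^{-y}\,\bar\rho_n\Theta\,\mathbf 1\{Y\le y\}.$$

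Every test with $\operatorname{tr}T\bar\rho_n\ge1-\varepsilon$ therefore obeys

$$\operatorname{tr}T\tau^{\otimes n}\ge c\,n^{\kappa/2}e^{-y}\big[\Pr\nolimits_\rho(Y\le y)-\varepsilon-Ce^{-cn}\big]\ge c\,n^{(\kappa-1)/2}e^{-y}.$$

This is the upper bound in Eq. (18).

*The test.* For the lower bound we measure $Y$ and estimate the state. We accept if $Y$ exceeds a threshold and the estimate lies close to $\mathcal O$. The allowed distance grows with the excess of $Y$ over the threshold.

The estimate comes from the measurement $\Gamma\sigma^{\otimes n}d\sigma$ on $\mathcal M$, a variant of the tomography measurement of Ref. [28]. Here $\Gamma=(\int_{\mathcal M}\sigma^{\otimes n}d\sigma)^{-1}$. By Schur's lemma, $\Gamma$ equals $d_\lambda/s_\lambda(p)$ on block $\lambda$, where

$$d_\lambda=\prod_{i<j\le d}\frac{\lambda_i-\lambda_j+j-i}{j-i}.$$

The $p^\lambda$-eigenspace of $\pi_\lambda(\rho)$ contains the representation generated from the highest weight vector by the stabilizer of $\rho$ in $U(d)$. The dimension $d'_\lambda$ of this representation is the same product restricted to pairs with $p_i=p_j$. Thus $s_\lambda(p)\ge d'_\lambda p^\lambda$. Each of the $m/2$ remaining factors is at most $n+1$, and so

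$$\Gamma\le(n+1)^{m/2}\Lambda^{-1}.\tag{19}$$

For a threshold $y$ and $j=0,1,2,\dots$, define

$$\mathcal T_j=\{\sigma\in\mathcal M:\ n\operatorname{dist}(\sigma,\mathcal O)^2\le j+1\},\qquad R_j=\Gamma\int_{\mathcal T_j}\sigma^{\otimes n}d\sigma,$$

$$I_j=\mathbf 1\{y+j\le Y<y+j+1\},\qquad T=\sum_{j\ge0}I_jR_j .$$

Each $R_j$ is a $K$-invariant test that is block diagonal in $\lambda$, so it commutes with $Y$. Hence $T$ is a $K$-invariant test.

*Acceptance of the thermal state.* For $\sigma\in\mathcal T_j$ we have $\operatorname{tr}\sigma^{\otimes n}I_j\le C\sqrt{(j+1)/n}$. This follows from Eq. (14) if $j+1\le ns_0^2$, and it is trivial otherwise. Using $\tau^{\otimes n}=\Lambda e^{-Y}$ with Eqs. (19) and (6),

$$\begin{aligned}\operatorname{tr}T\tau^{\otimes n}&\le(n+1)^{m/2}\sum_je^{-y-j}\int_{\mathcal T_j}\operatorname{tr}(\sigma^{\otimes n}I_j)\,d\sigma\\&\le Cn^{m/2}\sum_je^{-y-j}\Big(\frac{j+1}n\Big)^{(m-\kappa+1)/2}\le Cn^{(\kappa-1)/2}e^{-y}.\end{aligned}\tag{20}$$

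*Rejection of the input.* The function

$$\psi(x)=2\Big(\frac{\sin(t_0x/2)}{t_0x/2}\Big)^2=\frac2{t_0}\int_{-t_0}^{t_0}\Big(1-\frac{|t|}{t_0}\Big)e^{itx}\,dt$$

is nonnegative and is at least one on $[0,1]$. Together with Eq. (19), this gives

$$I_j(1-R_j)\le(n+1)^{m/2}\,\psi(Y-y-j)\,\Lambda^{-1}\int_{\mathcal M\setminus\mathcal T_j}\sigma^{\otimes n}d\sigma .$$

The operator inequality is valid because $R_j$, $\Lambda$ and the integral all commute with $Y$. Outside $\mathcal T_j$ we have $n\|\sigma-\rho\|^2>j+1$. Equations (15) and (5) then give

$$\operatorname{tr}\rho^{\otimes n}I_j(1-R_j)\le Cn^{m/2}\int_{-t_0}^{t_0}\!dt\int_{\mathcal M\setminus\mathcal T_j}|\chi(t,\sigma)|\,d\sigma\le\frac{Ce^{-cj}}{\sqrt n}.$$

Summing over $j$ and using the invariance of $T$,

$$1-\operatorname{tr}T\bar\rho_n\le\Pr\nolimits_\rho(Y<y)+C/\sqrt n,$$

with $C$ independent of $y$. By Eq. (14), the right side is at most $\varepsilon$ for $y=y_n-C_2$, where $C_2$ is a large constant. Equation (20) now gives the lower bound in Eq. (18).

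*The extractable work.* Apply Eq. (4) to $n$ copies. Since $\varepsilon_w\le\varepsilon$, the upper bound in Eq. (1) follows from Eq. (18). Conversely, choose the integer $w$ so that $w\log2$ lies below $y_n+\frac{1-\kappa}2\log n$ by a sufficiently large bounded amount. The condition $V>0$ implies $D>0$, so $\varepsilon-\varepsilon_w$ is exponentially small. The uniformity of Eq. (18) shows that $w$ is attainable. This completes the proof of Eq. (1).

*Energy conservation alone.* Let $P_E$ be the spectral projectors of $H$. The orbit $\mathcal O$ is the closure of the trajectory $\sum_{E,E'}e^{-it(E-E')}P_E\rho P_{E'}$. By Kronecker's theorem it is a torus of dimension

$$\kappa=\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}\{E-E':P_E\rho P_{E'}\ne0\}.\tag{21}$$

For diagonal states $\kappa=0$, and we recover the classical coefficient $+\frac12$ [14]. For every coherent qubit $\kappa=1$, and the logarithmic term vanishes. For a superposition of all three levels of a qutrit, the coefficient is $0$ if the energies are $0,1,2$, and $-\frac12$ if they are $0,1,\sqrt2$. Since $\kappa$ is discontinuous in the spectrum, the remainder in Eq. (1) cannot be uniform in $H$.

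In this setting the excluded case $V=0$ is elementary. It forces $\rho=e^D\tau P$ for a projector $P$ commuting with $\tau$. Then $D_H^\varepsilon(\bar\rho_n\|\tau^{\otimes n})=nD-\log(1-\varepsilon)$, and $\beta W_\varepsilon=nD+O(1)$.

Our result also applies to a two-level weight. With that storage system, $\beta$ times the optimal work is $D_H^\varepsilon(\bar\rho_n\|\tau^{\otimes n})$ under thermal operations and $D_H^\varepsilon(\rho^{\otimes n}\|\tau^{\otimes n})$ under Gibbs-preserving operations [8, Proposition 1]. For $V>0$ the latter equals $y_n+\frac12\log n+O(1)$ [13, Theorem 2.1]. Subtracting Eq. (18) gives the locked work,

$$W_\varepsilon^{\text{Gibbs-preserving}}-W_\varepsilon^{\text{thermal}}=\frac\kappa2\,kT\log n+O(1).\tag{22}$$

*Noncommuting charges.* Consider spin-$\frac12$ particles with $H=0$ and all three spin components conserved. Let $\rho$ be neither pure nor maximally mixed. An unpolarized bath gives $\kappa=2$, so the logarithmic coefficient is $-\frac12$. A bath polarized along an axis not collinear with the Bloch vector of $\rho$ gives $\kappa=1$ and coefficient $0$. Any fixed nonzero polarization of this kind thus halves the logarithmic loss.

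## III. CONCLUSIONS

We obtained an exact criterion for single-shot informational work storage that covers coherent states and noncommuting charges. It shows that the independence of the extraction scheme found in Ref. [3] persists in this generality. For states with $V>0$, we determined every term of the many-copy work that diverges with $n$. Each continuous symmetry direction that is broken by the state and respected by the bath locks $\frac12kT\log n$ of work. For ordinary thermal operations, the optimal work at fixed failure probability is thereby known, for every finite-dimensional state, to within a bounded number of bittery qubits.

We have not determined the bounded remainder or the bath size needed to approach the optimum. The case $V=0$ with additional charges is also not treated. A further question is the crossover between different values of $\kappa$ when the Bohr frequencies are nearly commensurate.
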